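\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,parskip,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate,1]{label={$(\roman*)$},leftmargin=*}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\oL}{\overline{\Lambda}}
\newcommand{\orho}{\overline{\rho}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Ext}{Ext}

\title{Maximal stable lattices and Ribet's Lemma: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Ribet's Lemma, stable lattices, socles, non-split extensions}

\begin{document}

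\begin{abstract}
Let $\rho$ be an irreducible representation over a complete discretely valued field, and suppose that it stabilises a lattice. Ophir and Weiss proved that a non-split extension of two irreducible representations which occurs in the reduction of some stable lattice also occurs in the reduction of a \emph{maximal} one. They used maximal lattices to sharpen Bella\"iche's generalisation of Ribet's Lemma.

We give a short, self-contained proof of these results. The required lattice comes from a single choice: write the extension as a quotient $A/B$ of stable lattices, and take $\Lambda$ as large as possible subject to $\Lambda\cap A=B$. The argument applies to arbitrary subquotients, and needs no hypothesis on the residue field or on multiplicities.
\end{abstract}

\maketitle

\section{Introduction}

Ribet's 1976 proof of the converse to Herbrand's theorem relies on an observation about lattices, now known as \emph{Ribet's Lemma} \cite[Prop.~2.1]{Rib}. If a two-dimensional irreducible $p$-adic representation becomes reducible modulo $p$, then a suitable stable lattice reduces to a non-split extension of the two residual characters, in whichever order one prescribes. Bella\"iche \cite{Bel} extended the lemma to all dimensions by means of the Bruhat--Tits building. Ophir and Weiss \cite{OW} then simplified his proof and strengthened his theorem, using a class of stable lattices that they call maximal. In this paper, we derive their main results from one elementary construction.

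Throughout, $K$ is a field that is complete for a discrete valuation, $\OK$ is its valuation ring, $\pi$ is a uniformiser and $\F=\OK/\pi\OK$. We fix a group $G$ and a finite-dimensional irreducible representation $\rho\colon G\to\GL(V)$ over $K$ that stabilises at least one lattice. This includes all continuous irreducible representations of compact groups on such spaces.

The \emph{reduction} of a stable lattice $\Lambda$ is $\oL=\Lambda/\pi\Lambda$. Its semisimplification does not depend on $\Lambda$, and we write it as $\orho^{ss}=\bigoplus_{i=1}^rW_i^{m_i}$, with the $W_i$ irreducible and pairwise non-isomorphic. An $\F[G]$-module is \emph{realised} by $\rho$ if it is isomorphic to a subquotient of some $\oL$. An extension of $W_i$ by $W_j$ is an exact sequence $0\to W_j\to U\to W_i\to0$ of $\F[G]$-modules.

\subsection{Maximal stable lattices}

\begin{defn}[{\cite[Def.~1.1]{OW}}]
A stable lattice $\Lambda$ is \emph{normalised} at a vector $v$ if $v\in\Lambda\setminus\pi\Lambda$. It is \emph{maximal} if there is a vector $v$ such that $\Lambda$ is normalised at $v$, but no stable lattice strictly containing $\Lambda$ is.
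\end{defn}

Our main theorem moves any subquotient to the bottom of a reduction without enlarging its socle.

\begin{thm}\label{thm:main}
Let $U\neq0$ be realised by $\rho$. Then there is a stable lattice $\Lambda$ such that:
\begin{enumerate}
\item $U$ is isomorphic to a subrepresentation of $\oL$ containing $\soc(\oL)$, so that $\soc(\oL)\simeq\soc(U)$;
\item if $\soc(U)$ is irreducible, then $\Lambda$ is maximal.
\end{enumerate}
In particular, each non-split extension of $W_i$ by $W_j$ realised by $\rho$ embeds in the reduction of a maximal lattice.
\end{thm}

The last assertion is \cite[Thm.~4.5]{OW}, and the case of irreducible $U$ is \cite[Lem.~4.3$(i)$]{OW}.

\subsection{Generalisations of Ribet's Lemma}

\begin{defn}
Bella\"iche's \emph{graph of extensions} $\Gamma_\rho$ has vertex set $\{W_1,\dots,W_r\}$. It has an arrow $W_j\to W_i$ whenever some non-split extension of $W_i$ by $W_j$ is realised by $\rho$.
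\end{defn}

Bella\"iche \cite[Thm.~1]{Bel} showed that $\Gamma_\rho$ is strongly connected; for a recent symplectic variant, see \cite{Sud}. Theorem~\ref{thm:main} leads quickly to the following refinement. As in \cite{OW}, a path is allowed to repeat vertices.

\begin{thm}[{\cite[Thm.~1.3]{OW}}]\label{thm:graph}
Every $W_i$ is the socle of the reduction of some maximal lattice $\Lambda_i$. If $W_j$ occurs in level $m$ of the socle filtration of $\oL_i$, then $\Gamma_\rho$ contains a directed path of length $m-1$ from $W_i$ to $W_j$. Consequently, $\Gamma_\rho$ is strongly connected.
\end{thm}

\subsection{Uniqueness of realised extensions}

Call two extensions of $W_i$ by $W_j$ \emph{equivalent} if they are isomorphic as short exact sequences, where arbitrary automorphisms are allowed on $W_i$ and $W_j$.

\begin{thm}[{\cite[Thm.~1.4]{OW}}]\label{thm:unique}
If $m_i=m_j=1$, then any two non-split extensions of $W_i$ by $W_j$ realised by $\rho$ are equivalent.
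\end{thm}

\subsection{The geometry of maximal lattices}

Strengthening results of Suh, Ophir and Weiss show that there are at least $\sum_im_i$ homothety classes of maximal lattices \cite[Thm.~4.10]{OW}. They also show that every stable lattice is a finite intersection of maximal ones, that is, it lies in their tropical convex hull \cite[Thm.~4.14]{OW}. Our construction gives both facts at once.

\begin{thm}\label{thm:geometry}
Every stable lattice is the intersection of $\sum_{i=1}^rm_i$ pairwise non-homothetic maximal lattices.
\end{thm}

\subsection{Relation to earlier proofs}

The closest earlier argument is that of \cite{OW}, and the idea of obtaining an irreducible socle from a maximality condition on lattices is taken from there. That proof makes two maximal choices. It first enlarges an irreducible subquotient to a \emph{sharp} subquotient of a fixed reduction (Prop.~3.8), and then enlarges a lattice normalised at a suitable vector (Lem.~3.3). The two choices are linked by a socle criterion for maximality (Thm.~3.4) and a surjection from maximal lattices onto sharp subquotients (Lem.~3.11 and Thm.~3.12). Finally, one checks that the extension has survived (Thm.~4.5).

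We make one choice, and work in $V/\Lambda$ instead of comparing the reductions of different lattices. The condition $\Lambda\cap A=B$ says that $U=A/B$ embeds in $V/\Lambda$. Maximality for this condition says that every nonzero submodule of $V/\Lambda$ meets $U$. Both parts of Theorem~\ref{thm:main} can be read off from these two statements, so sharp subquotients, the surjection and the socle criterion are no longer needed.

A second, classical source of lattices with irreducible socle or cosocle is the theory of projective indecomposable modules, as in Thompson's work on finite groups \cite[Thm.~1]{Tho}; see also \cite[Sec.~4]{EGS} for such lattices in the multiplicity-free case. To follow that route here, one would pass to the order spanned by $\rho(G)$, lift idempotents to construct projective covers, dualise, and then prove the socle criterion. We use none of these steps.

The ingredients that we do use are standard. Choosing $\Lambda$ amounts to choosing a \emph{complement} of $A/B$ in $V/B$, in the sense of module theory \cite[\S5]{AF}. Lemma~\ref{lem:lattice} is a consequence of the Pr\"ufer--Kaplansky theory of modules over complete discrete valuation rings \cite{Kap}. The same fact underlies \cite[Lem.~3.3]{OW}, and we prove it directly. Once Theorem~\ref{thm:main} is available, the short deductions in Sections~\ref{sec:unique} and~\ref{sec:graph} are in substance those of \cite[Sec.~4]{OW}.

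\section{Preliminaries}

By a \emph{submodule} we always mean an $\OK[G]$-submodule. A \emph{lattice} is the $\OK$-span of a basis of $V$.

\subsection{Reductions and socles}

We recall why $\orho^{ss}$ is well defined. Given two stable lattices, scale them so that $\Lambda'\subseteq\Lambda$. The module $\Lambda/\pi\Lambda'$ has one filtration with quotients $\Lambda/\Lambda'$ and $\overline{\Lambda'}$, and another with quotients $\oL$ and $\pi\Lambda/\pi\Lambda'\simeq\Lambda/\Lambda'$. Hence $\oL$ and $\overline{\Lambda'}$ have the same Jordan--H\"older factors, with the same multiplicities.

The \emph{socle} $\soc(X)$ of a finite-dimensional $\F[G]$-module $X$ is the sum of its irreducible submodules. If it is irreducible, then it lies in every nonzero submodule of $X$. The \emph{socle filtration} is defined by $X_0=0$ and $X_m/X_{m-1}=\soc(X/X_{m-1})$, and the semisimple module $X_m/X_{m-1}$ is its \emph{level} $m$.

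\subsection{Submodules of an irreducible representation}

The completeness of $K$ and the irreducibility of $\rho$ enter only through the following lemma.

\begin{lem}\label{lem:lattice}
Every submodule $M$ of $V$ other than $0$ and $V$ is a lattice.
\end{lem}

\begin{proof}
The submodule $\bigcap_{k\ge0}\pi^kM$ is preserved by $\pi^{-1}$, so it is a $G$-stable $K$-subspace. It lies in $M\ne V$, so it is zero.

Lift an $\F$-basis of $M/\pi M$ to $M$. The lifts are linearly independent over $K$: a nontrivial relation could be scaled to have coefficients in $\OK$, one of them a unit, and then reduced modulo $\pi M$. Their $\OK$-span $L$ is therefore free of finite rank, and $M=L+\pi M$.

Let $x\in M$. Iterating the last equality gives $\ell_0,\ell_1,\ldots\in L$ with $x-\sum_{t<k}\pi^t\ell_t\in\pi^kM$ for all $k$. Since $\OK$ is complete, $\sum_t\pi^t\ell_t$ converges to some $\ell\in L$, and $x-\ell\in\bigcap_k\pi^kM=0$. Thus $M=L$. Finally, $M$ spans $V$, because its span is a nonzero $G$-stable subspace.
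\end{proof}

\section{Maximal lattices}

\begin{prop}\label{prop:key}
Let $B\subsetneq A$ be stable lattices with $\pi A\subseteq B$, and put $U=A/B$. Then there is a stable lattice $\Lambda$ with $\Lambda\cap A=B$ that satisfies $(i)$ and $(ii)$ of Theorem~$\ref{thm:main}$.
\end{prop}

\begin{proof}
Consider the submodules of $V$ whose intersection with $A$ is $B$. This family contains $B$ and is closed under unions of chains, so by Zorn's lemma it has a maximal member $\Lambda$. As $\Lambda$ contains $B$ but not $A$, it is a lattice by Lemma~\ref{lem:lattice}. Since $\Lambda\cap A=B$ and $\pi A\subseteq\Lambda$, we have
\[
U\simeq(A+\Lambda)/\Lambda\ \subseteq\ \pi^{-1}\Lambda/\Lambda\simeq\oL,
\]
and we use this to view $U$ and $\oL$ inside $V/\Lambda$. If $M\supsetneq\Lambda$ is a submodule of $V$, then $M\cap A\supsetneq B$ by the choice of $\Lambda$. In other words,
\begin{equation}\label{eq:essential}
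\text{every nonzero submodule of $V/\Lambda$ has nonzero intersection with $U$.}
\end{equation}

$(i)$. By \eqref{eq:essential}, each irreducible submodule of $\oL$ lies in $U$.

$(ii)$. Suppose that $\soc(U)$ is irreducible, and let $w\in A$ lift a nonzero element of it. Then $w\notin\Lambda$ and $\pi w\in\Lambda$, so $\Lambda$ is normalised at $\pi w$. If $M\supsetneq\Lambda$ is a stable lattice, then $M/\Lambda\supseteq\soc(U)$ by \eqref{eq:essential}. Hence $w\in M$, and $M$ is not normalised at $\pi w$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:main}$]
Suppose that $U$ is a subquotient of $L/\pi L$, with $L$ a stable lattice. Taking preimages in $L$, we can write $U\simeq A/B$ for stable lattices $\pi L\subseteq B\subsetneq A\subseteq L$, and Proposition~\ref{prop:key} applies. For the last assertion, a non-split extension of $W_i$ by $W_j$ has socle $W_j$, since any other irreducible submodule would split it.
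\end{proof}

\begin{remark}
If we assume only that $\pi^nA\subseteq B$, then the same construction embeds $A/B$ in $\pi^{-n}\Lambda/\Lambda\simeq\Lambda/\pi^n\Lambda$, again as a submodule containing the socle.
\end{remark}

\section{Applications}

\subsection{Uniqueness of realised extensions}\label{sec:unique}

\begin{lem}\label{lem:unique}
If $m_j=1$, then any two stable lattices $\Lambda,\Lambda'$ whose reductions have socle isomorphic to $W_j$ are homothetic.
\end{lem}

\begin{proof}
Rescale so that $\Lambda$ lies in $\Lambda'$ but not in $\pi\Lambda'$. The induced map $\oL\to\overline{\Lambda'}$ is nonzero, so its image contains a copy of $W_j$. A nonzero kernel would also contain a copy of $W_j$, forcing $m_j\ge2$. The map is therefore injective, and hence bijective by dimension. Nakayama's lemma gives $\Lambda=\Lambda'$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:unique}$]
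Let $U$ and $U'$ be two such extensions. Both have socle $W_j$, so by Theorem~\ref{thm:main} and Lemma~\ref{lem:unique} they embed in the same reduction $\oL$, with images containing $S=\soc(\oL)\simeq W_j$. Their images in $\oL/S$ are both isomorphic to $W_i$, and so coincide because $m_i=1$. Thus $U$ and $U'$ have the same image in $\oL$. The resulting isomorphism $U\simeq U'$ preserves socles, so it induces automorphisms of $W_j$ and $W_i$, and the extensions are equivalent.
\end{proof}

\subsection{On Bella\"iche's graph of extensions}\label{sec:graph}

\begin{proof}[Proof of Theorem $\ref{thm:graph}$]
Theorem~\ref{thm:main}, applied to $U=W_i$, provides $\Lambda_i$. For any such lattice, let $(X_m)$ be the socle filtration of $X=\oL_i$. We construct the path by induction on $m$. Level $1$ is $W_i$, which is reached by the empty path.

Let $m\ge2$, and fix a copy of $W_j$ in level $m$. Its preimage $E$ in $X/X_{m-2}$ fits into an exact sequence
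\[
0\to S\to E\to W_j\to0,
\]
where $S=\soc(X/X_{m-2})$ is level $m-1$. Every irreducible submodule of $E$ lies in $S$, so the sequence does not split. Write $S=\bigoplus_tS_t$ with each $S_t$ irreducible. The class of $E$ in
\[
\Ext^1_{\F[G]}(W_j,S)=\bigoplus_t\Ext^1_{\F[G]}(W_j,S_t)
\]
has a nonzero component. That is, for some $t$, the subquotient $E/\bigoplus_{s\ne t}S_s$ of $X$ is a non-split extension of $W_j$ by $S_t$. This gives an arrow $S_t\to W_j$, which we append to the path of length $m-2$ from $W_i$ to $S_t$ supplied by induction.

Every $W_j$ is a Jordan--H\"older factor of $X$, and so occurs in some level. Since $i$ was arbitrary, $\Gamma_\rho$ is strongly connected.
\end{proof}

\begin{remark}
The theorem fails if completeness is simply omitted, so some input such as Lemma~\ref{lem:lattice} is unavoidable. Give $\Q$ the $5$-adic valuation, and let the fourth roots of unity act on $\Q(\sqrt{-1})$ by multiplication. This representation is irreducible over $\Q$ and has two distinct residual characters, but its graph has no arrows by Maschke's theorem.
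\end{remark}

\subsection{Geometry of maximal lattices}

\begin{proof}[Proof of Theorem $\ref{thm:geometry}$]
Let $L$ be a stable lattice and put $c=\sum_im_i$. Choose stable lattices
\[
L=L_0\subsetneq L_1\subsetneq\dots\subsetneq L_c=\pi^{-1}L
\]
with irreducible successive quotients. For $1\le t\le c$, Proposition~\ref{prop:key} gives a maximal lattice $\Lambda_t$ with $\Lambda_t\cap L_t=L_{t-1}$.

The intersection $M=\bigcap_t\Lambda_t$ contains $L$, and $M\cap L_t\subseteq L_{t-1}$ for every $t$. Hence $M\cap\pi^{-1}L=L$. If some $x\in M$ were not in $L$, then $\pi^kx$ would lie in $\pi^{-1}L\setminus L$ for some $k\ge0$, a contradiction. So $M=L$.

The $\Lambda_t$ are distinct, because $t$ is the least index $s$ with $L_s\not\subseteq\Lambda_t$. Each of them contains $L$ but not $\pi^{-1}L$, and a homothety class has only one member with this property. They are therefore pairwise non-homothetic.
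\end{proof}

\end{document}
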